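\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dif}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sublevel sets, slices, and the $L^p$-Santal\'o inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the $L^p$-Santal\'o inequality of Berndtsson, Mastrantonis, and Rubinstein: for every $p\in(0,\infty]$, the Euclidean ball has the largest $L^p$-Mahler volume among symmetric convex bodies. The ingredients are Cauchy--Schwarz, the classical Brunn--Minkowski inequality, and Steiner symmetrization. The $L^p$-polar body, Ball's inequality for harmonic means, and Hausdorff continuity of the functional are no longer needed. For finite $p$, the equality case of Cauchy--Schwarz shows that ellipsoids are the only symmetric maximizers. Finally, we bound the $L^p$-Mahler volume by an average of Lutwak--Zhang volume products.
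\end{abstract}

\tableofcontents

\section{Introduction}

The polar of a convex body $K\subset\R^n$ is a sublevel set of its support function $h_K(y):=\sup_{x\in K}\langle x,y\rangle$, and Santal\'o's inequality bounds the volume of this set. Berndtsson--Mastrantonis--Rubinstein \cite{BMR} extended the inequality to a family of non-homogeneous support functions. The aim of this note is to show that their theorem is no harder to prove than the classical one. One does not need to restore homogeneity: the classical argument applies to each sublevel set separately.

\subsection{\texorpdfstring{$L^p$}{Lp}-Santal\'o theorem}

A convex body is a compact convex set with non-empty interior, and it is symmetric if $-K=K$. Denote by $B_2^n$ the Euclidean unit ball, and by $|K|$ the volume of $K$. For $p\in(0,\infty)$, the \emph{$L^p$-support function} of $K$ is
\begin{equation}\label{hpEq}
h_{p,K}(y):=\frac1p\log\int_K e^{p\langle x,y\rangle}\frac{\dif x}{|K|},\qquad y\in\R^n,
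\end{equation}
while $h_{\infty,K}:=h_K$. The \emph{$L^p$-Mahler volume} is \cite[\S1.2]{BMR}
\begin{equation}\label{MpEq}
\M_p(K):=|K|\int_{\R^n}e^{-h_{p,K}(y)}\dif y.
\end{equation}
We give a new proof of the following result \cite[Theorem 1.6]{BMR}.

\begin{theorem}\label{MainThm}
Let $p\in(0,\infty]$. Every symmetric convex body $K\subset\R^n$ satisfies $\M_p(K)\le\M_p(B_2^n)$.
\end{theorem}

The original proof uses H\"older's inequality, the Brunn--Minkowski inequality, and the convergence of Steiner symmetrals to a ball. It also requires:
\begin{enumerate}
\item[(i)] the $L^p$-polar body $K^{\circ,p}$, with its convexity and volume formula \cite[Theorem 1.2]{BMR};
\item[(ii)] Ball's Brunn--Minkowski inequality for harmonic means \cite[Appendix A]{BMR};
\item[(iii)] a comparison of $L^p$-support functions at three different heights, which rests on explicit integration along chords and on the log-convexity of $\sinh(t)/t$ \cite[Lemma 5.4]{BMR};
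\item[(iv)] the continuity of $\M_p$ in the Hausdorff metric \cite[\S5.3]{BMR}.
\end{enumerate}
The later proof of Guo--Wang by shadow systems \cite[\S2]{GW} also goes through (i)--(iii). Mastrantonis' extension to non-symmetric bodies \cite[Theorem 1.2]{Mas}, which we do not reprove, likewise relies on $K^{\circ,p}$ and on Ball's inequality.

The proof below uses none of (i)--(iv) and adds no new tool. The reason is as follows. The body $K^{\circ,p}$ is defined by integrating $e^{-h_{p,K}}$ along rays. Rays cross the hyperplanes $\{y_n=s\}$, so different heights $s$ have to be compared, and this is the role of (ii) and (iii). If one slices the sublevel sets of $h_{p,K}$ instead, only one height occurs at a time, and the required estimate is a single application of Cauchy--Schwarz (Lemma \ref{KeyLemma}). In place of (iv) we use only that the integral of a positive function increases with its domain.

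\subsection{Uniqueness of maximizers}

For $p=\infty$, the symmetric maximizers are ellipsoids by a theorem of Saint-Raymond \cite{SR}. The equality case for finite $p$ is left open in \cite[\S1]{Mas}. For symmetric bodies it can be read off from our proof.

\begin{theorem}\label{EqualityThm}
Let $p\in(0,\infty)$. A symmetric convex body $K\subset\R^n$ satisfies $\M_p(K)=\M_p(B_2^n)$ if and only if it is an ellipsoid.
\end{theorem}

\subsection{Relation to centroid bodies}

For $q\ge1$, the Lutwak--Zhang centroid body $\Gamma_qK$ is defined by
\begin{equation}\label{GammaEq}
h_{\Gamma_qK}(y)^q:=\int_K|\langle x,y\rangle|^q\frac{\dif x}{|K|}\bigg/\int_{B_2^n}|x_1|^q\frac{\dif x}{|B_2^n|},
\end{equation}
and its polar satisfies $|K||(\Gamma_qK)^\circ|\le|B_2^n|^2$ \cite[Theorem B]{LZ}. How these bodies relate to $L^p$-polarity is asked in \cite[Remark 1.7]{BMR}. Sublevel sets give one such relation.

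\begin{proposition}\label{LZProp}
Let $p\in(0,\infty)$. There are numbers $\alpha_k>0$ with $\sum_{k\ge1}\alpha_k=1$, depending only on $n$ and $p$, such that for every symmetric convex body $K\subset\R^n$,
\[
\frac{\M_p(K)}{\M_p(B_2^n)}\le\sum_{k=1}^\infty\alpha_k\,\frac{|K||(\Gamma_{2k}K)^\circ|}{|B_2^n|^2}.
\]
\end{proposition}

Thus, for finite $p$, Theorem \ref{MainThm} is also a consequence of the Lutwak--Zhang inequality. Our proofs of Theorems \ref{MainThm} and \ref{EqualityThm} use neither that inequality nor Proposition \ref{LZProp}.

\subsection{Perspective on earlier work}

Each step of the proof of Theorem \ref{MainThm} has a precedent, and our contribution is to observe that these steps suffice. For $p=\infty$ the argument is the classical one of Ball \cite{Ball} and Meyer--Pajor \cite{MP}. Lemma \ref{KeyLemma} is the equal-height case of \cite[Lemma 5.4]{BMR} for symmetric bodies. We prove it directly, by mapping the symmetral onto $K$ in two volume-preserving ways. This device comes from the work of Lutwak--Zhang \cite{LZ} and Lutwak--Yang--Zhang \cite{LYZ} on $L^p$ and Orlicz centroid bodies. Treating a non-homogeneous function one hyperplane at a time is familiar from symmetrization proofs of functional Santal\'o inequalities \cite{AKM}, \cite[\S4]{KLR}.

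Sublevel sets of the logarithmic Laplace transform were compared with those of a rearranged density by Paouris--Pivovarov \cite[\S5]{PP}, before $\M_p$ was introduced. Integrating such a comparison over all levels also gives Theorem \ref{MainThm} for finite $p$. Their approach goes through the randomized Santal\'o inequality of \cite{CFPP}. It covers general even bounded densities, but requires the Rogers--Brascamp--Lieb--Luttinger inequality, a Busemann-type theorem, and a limit of random bodies.

\bigskip
\noindent\textbf{Organization.} Section \ref{UpperSec} contains the whole proof of Theorem \ref{MainThm}. The remaining two sections are complements: Section \ref{EqualitySec} proves Theorem \ref{EqualityThm}, and Section \ref{LZSec} proves Proposition \ref{LZProp}.

\section{The upper bound on \texorpdfstring{$\M_p$}{Mp}}\label{UpperSec}

In this section we prove Theorem \ref{MainThm}. The main step is the following monotonicity, where $\sigma_u$ denotes Steiner symmetrization in the hyperplane $u^\perp$.

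\begin{proposition}\label{SteinerProp}
Let $p\in(0,\infty]$ and $n\ge2$. If $K\subset\R^n$ is a symmetric convex body and $u$ is a unit vector, then $\M_p(K)\le\M_p(\sigma_uK)$.
\end{proposition}

In \S\ref{PrelimSec} we fix notation and state the two classical theorems we use. Proposition \ref{SteinerProp} is proved in \S\ref{SliceSec}, and Theorem \ref{MainThm} in \S\ref{EndSec}.

\subsection{Preliminaries}\label{PrelimSec}

Let $K$ be a symmetric convex body. For $A\in GL(n,\R)$, a change of variables gives $h_{p,AK}(y)=h_{p,K}(A^Ty)$, and hence
\begin{equation}\label{InvEq}
\M_p(AK)=\M_p(K).
\end{equation}
This settles Theorems \ref{MainThm} and \ref{EqualityThm} for $n=1$, so we take $n\ge2$ in Sections \ref{UpperSec} and \ref{EqualitySec}.

Since $K$ is bounded, $h_{p,K}$ is continuous. Choose $r>0$ with $rB_2^n\subset K$. Restricting $x$ to the cap $\{x\in rB_2^n:\langle x,y\rangle\ge r|y|/2\}$ in the definition of $h_{p,K}$ gives
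\begin{equation}\label{GrowthEq}
h_{p,K}(y)\ge r|y|/2-C,
\end{equation}
with $C$ independent of $y$. So $h_{p,K}$ has compact sublevel sets, and $\M_p(K)<\infty$.

Given $u$, choose orthonormal coordinates $(z,t)\in\R^{n-1}\times\R$ with $u=e_n$. Let $P$ be the projection of $K$ to $\R^{n-1}$. Denote by $m(z)$ the midpoint and by $\ell(z)$ the half-length of the chord of $K$ over $z\in P$. Then
\begin{equation}\label{ChordEq}
K=\{(z,t):z\in P,\ |t-m(z)|\le\ell(z)\},\qquad
\sigma_uK:=\{(z,t):z\in P,\ |t|\le\ell(z)\}.
\end{equation}
The functions $\ell\pm m$ are concave, so $\ell$ and $m$ are continuous on $\operatorname{int}P$. As $\ell$ is concave and even, $\sigma_uK$ is again a symmetric convex body, and $|\sigma_uK|=|K|$.

The first theorem we quote is the Brunn--Minkowski inequality \cite[Theorem 4.1]{Gardner} for a set and its negative. The second is Gross' theorem \cite[Theorem 9.1]{Gruber}.

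\begin{theorem}\label{BMThm}
For a compact set $D\subset\R^d$, the set $\frac12(D-D):=\{\frac12(\xi-\xi'):\xi,\xi'\in D\}$ has volume at least $|D|$.
\end{theorem}

\begin{theorem}\label{GrossThm}
If $K\subset\R^n$ is a convex body with $|K|=|B_2^n|$, then $B_2^n$ is a Hausdorff limit of bodies obtained from $K$ by finitely many Steiner symmetrizations in hyperplanes through the origin.
\end{theorem}

\subsection{Slices of sublevel sets under Steiner symmetrization}\label{SliceSec}

\begin{lemma}\label{KeyLemma}
Let $p\in(0,\infty]$, let $K\subset\R^n$ be a symmetric convex body, and set $S:=\sigma_{e_n}K$. For $\xi,\xi'\in\R^{n-1}$ and $s\in\R$,
\begin{equation}\label{KeyEq}
h_{p,S}\Big(\frac{\xi-\xi'}2,s\Big)\le\frac{h_{p,K}(\xi,s)+h_{p,K}(\xi',s)}2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ChordEq} and Fubini's theorem,
\[
T_+(z,t):=(z,\,t+m(z)),\qquad T_-(z,t):=(-z,\,t-m(z))
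\]
are volume-preserving bijections from $S$ onto $K$ and onto $-K=K$, respectively. Write $y:=(\xi,s)$, $y':=(\xi',s)$, and $w:=(\frac{\xi-\xi'}2,s)$. Since $y$ and $y'$ have the same last coordinate, the terms containing $m$ cancel in the sum
\begin{equation}\label{CancelEq}
\tfrac12\langle T_+x,y\rangle+\tfrac12\langle T_-x,y'\rangle=\langle x,w\rangle,\qquad x\in S.
\end{equation}
For $p=\infty$, take the supremum over $x\in S$. For $p<\infty$, by \eqref{CancelEq} and Cauchy--Schwarz,
\begin{equation}\label{CSEq}
\begin{aligned}
\Big(\int_Se^{p\langle x,w\rangle}\dif x\Big)^2
&\le\int_Se^{p\langle T_+x,y\rangle}\dif x\int_Se^{p\langle T_-x,y'\rangle}\dif x\\
&=\int_Ke^{p\langle x,y\rangle}\dif x\int_Ke^{p\langle x,y'\rangle}\dif x.
\end{aligned}
\end{equation}
Divide by $|S|^2=|K|^2$ and apply $\frac1{2p}\log$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SteinerProp}]
Choose coordinates with $u=e_n$, and set $S:=\sigma_uK$. For $s,c\in\R$, consider the compact, possibly empty, set
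\[
D_K(s,c):=\{\xi\in\R^{n-1}:h_{p,K}(\xi,s)\le c\}.
\]
Since $e^{-h}=\int_h^\infty e^{-c}\dif c$, Tonelli's theorem gives
\begin{equation}\label{LayerEq}
\M_p(K)=|K|\int_\R\int_\R|D_K(s,c)|\,e^{-c}\dif c\dif s,
\end{equation}
and likewise for $S$. By Lemma \ref{KeyLemma},
\[
\tfrac12\big(D_K(s,c)-D_K(s,c)\big)\subset D_S(s,c),
\]
so $|D_K(s,c)|\le|D_S(s,c)|$ by Theorem \ref{BMThm}. As $|K|=|S|$, the proposition follows from \eqref{LayerEq}.
\end{proof}

\subsection{Proof of Theorem \ref{MainThm}}\label{EndSec}

By \eqref{InvEq}, we may assume $|K|=|B_2^n|$. Fix $\lambda\in(0,1)$. Hausdorff convergence of convex bodies is uniform convergence of their support functions on the sphere. Hence, by Theorem \ref{GrossThm}, finitely many Steiner symmetrizations turn $K$ into a body $L\supset\lambda B_2^n$, with $|L|=|B_2^n|$. Restricting $x$ to $\lambda B_2^n$ in the definition of $h_{p,L}$ gives
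\[
h_{p,L}(y)\ge h_{p,B_2^n}(\lambda y)+\frac np\log\lambda,
\]
where $n/p=0$ if $p=\infty$. Therefore, by Proposition \ref{SteinerProp} and \eqref{MpEq},
\[
\M_p(K)\le\M_p(L)\le\lambda^{-n/p}|B_2^n|\int_{\R^n}e^{-h_{p,B_2^n}(\lambda y)}\dif y=\lambda^{-n-n/p}\M_p(B_2^n).
\]
Let $\lambda\to1$. \qed

\section{The equality case}\label{EqualitySec}

In this section we deduce Theorem \ref{EqualityThm} from a strict version of Proposition \ref{SteinerProp}. We keep the notation of \eqref{ChordEq}.

\begin{lemma}\label{StrictLemma}
Let $p\in(0,\infty)$, and let $K\subset\R^n$ be a symmetric convex body. If $\M_p(K)=\M_p(\sigma_uK)$, then $m$ is linear on $\operatorname{int}P$.
\end{lemma}

What remains after the lemma is the classical Bertrand--Brunn characterization of ellipsoids by midpoints of parallel chords. We include the short argument.

\begin{proof}[Proof of Theorem \ref{EqualityThm}]
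Symmetric ellipsoids give equality by \eqref{InvEq}. Conversely, let $\M_p(K)=\M_p(B_2^n)$. By \eqref{InvEq}, we may assume that the positive-definite matrix $\int_Kxx^T\dif x$ is a multiple of the identity.

Fix a unit vector $u$. Proposition \ref{SteinerProp} and Theorem \ref{MainThm} force $\M_p(\sigma_uK)=\M_p(K)$. By Lemma \ref{StrictLemma}, $m(z)=\langle z,b\rangle$ on $\operatorname{int}P$ for some $b\in u^\perp$. Since $b$ is orthogonal to $u$,
\[
0=\int_K\langle x,b\rangle\langle x,u\rangle\dif x=\int_Pm(z)\int_{m(z)-\ell(z)}^{m(z)+\ell(z)}t\dif t\dif z=2\int_Pm(z)^2\ell(z)\dif z.
\]
Thus $m=0$ on $\operatorname{int}P$. So $\operatorname{int}K$, and hence $K$, is invariant under reflection in $u^\perp$. These reflections generate $O(n)$, so $K$ is a ball.
\end{proof}

\begin{proof}[Proof of Lemma \ref{StrictLemma}]
Suppose $m$ is not linear on $\operatorname{int}P$. As $m$ is odd, it is not affine there either. Equality in \eqref{CSEq} requires
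\[
\langle T_+x,y\rangle-\langle T_-x,y'\rangle=\langle z,\xi+\xi'\rangle+2s\,m(z)
\]
to be constant for almost every $x=(z,t)\in S$. Since $m$ is continuous on $\operatorname{int}P$, this is impossible for $s\ne0$. So \eqref{KeyEq} is strict for all $\xi,\xi'$ and all $s\ne0$.

Let $s\neq0$ and $c\ge h_{p,K}(0,s)$, so that $D:=D_K(s,c)$ is non-empty. Then $\frac12(D-D)$ is a non-empty compact subset of the open set $U:=\{\xi:h_{p,S}(\xi,s)<c\}$. Its complement in $U$ is open and non-empty, because $\R^{n-1}$ has no non-empty compact open subset. Hence
\[
|D|\le\big|\tfrac12(D-D)\big|<|U|\le|D_S(s,c)|.
\]
Such pairs $(s,c)$ form a set of positive measure, and $\M_p(K)<\infty$ by \eqref{GrowthEq}. By \eqref{LayerEq}, $\M_p(K)<\M_p(S)$.
\end{proof}

\section{A connection to the Lutwak--Zhang inequality}\label{LZSec}

In this section we prove Proposition \ref{LZProp}, again one sublevel set at a time.

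\begin{proof}[Proof of Proposition \ref{LZProp}]
Expand the exponential in \eqref{hpEq}. The odd moments of $K$ vanish, so by \eqref{GammaEq},
\begin{equation}\label{SeriesEq}
e^{ph_{p,K}(y)}=1+\sum_{k\ge1}a_k\,h_{\Gamma_{2k}K}(y)^{2k},\qquad a_k:=\frac{p^{2k}}{(2k)!}\int_{B_2^n}x_1^{2k}\frac{\dif x}{|B_2^n|}.
\end{equation}
In particular, $h_{p,K}$ increases strictly from $0$ to $\infty$ along each ray. Fix $c>0$. Let $R=R(c)$ be the radius of the ball $\{h_{p,B_2^n}\le c\}$, and define the weights
\[
\beta_k(c):=ka_kR^{2k}\Big/\sum_{j\ge1}ja_jR^{2j}.
\]
For a unit vector $\theta$, define $\rho(\theta)>0$ by $h_{p,K}(\rho(\theta)\theta)=c$, and set $v_k:=R^n\rho(\theta)^{-n}h_{\Gamma_{2k}K}(\theta)^{-n}$. Apply \eqref{SeriesEq} to $K$ and to $B_2^n$, and use $v^{-\gamma}-1\ge\gamma(1-v)$ for $v,\gamma>0$:
\[
0=\sum_{k\ge1}a_kR^{2k}\big(v_k^{-2k/n}-1\big)\ge\frac2n\sum_{k\ge1}ka_kR^{2k}(1-v_k).
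\]
Thus $\sum_k\beta_kv_k\ge1$, that is, $\rho(\theta)^n\le R^n\sum_k\beta_kh_{\Gamma_{2k}K}(\theta)^{-n}$. Integrating over the sphere,
\[
|\{h_{p,K}\le c\}|\le R(c)^n\sum_{k\ge1}\beta_k(c)\,|(\Gamma_{2k}K)^\circ|.
\]
Multiply by $|K|e^{-c}$ and integrate over $c>0$. Since $\M_p(B_2^n)=|B_2^n|^2\int_0^\infty R(c)^ne^{-c}\dif c$, the proposition follows with
\[
\alpha_k:=\int_0^\infty\beta_k(c)R(c)^ne^{-c}\dif c\bigg/\int_0^\infty R(c)^ne^{-c}\dif c.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} S. Artstein-Avidan, B. Klartag, V. Milman, \emph{The Santal\'o point of a function, and a functional form of the Santal\'o inequality}, Mathematika 51 (2004), 33--48.

\bibitem{Ball} K. Ball, \emph{Isometric problems in $\ell_p$ and sections of convex sets}, Ph.D. thesis, University of Cambridge, 1986.

\bibitem{BMR} B. Berndtsson, V. Mastrantonis, Y.A. Rubinstein, \emph{$L^p$-polarity, Mahler volumes, and the isotropic constant}, Anal. PDE 17 (2024), 2179--2245; arXiv:2304.14363.

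\bibitem{CFPP} D. Cordero-Erausquin, M. Fradelizi, G. Paouris, P. Pivovarov, \emph{Volume of the polar of random sets and shadow systems}, Math. Ann. 362 (2015), 1305--1325.

\bibitem{Gardner} R.J. Gardner, \emph{The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. 39 (2002), 355--405.

\bibitem{Gruber} P.M. Gruber, \emph{Convex and discrete geometry}, Springer, 2007.

\bibitem{GW} L. Guo, H. Wang, \emph{The $L_p$ polar bodies of shadow system and related inequalities}, arXiv:2405.01194.

\bibitem{KLR} A.V. Kolesnikov, G.V. Livshyts, L. Rotem, \emph{Blaschke--Santal\'o inequalities with respect to costs}, arXiv:2610.19085.

\bibitem{LYZ} E. Lutwak, D. Yang, G. Zhang, \emph{Orlicz centroid bodies}, J. Differential Geom. 84 (2010), 365--387.

\bibitem{LZ} E. Lutwak, G. Zhang, \emph{Blaschke--Santal\'o inequalities}, J. Differential Geom. 47 (1997), 1--16.

\bibitem{Mas} V. Mastrantonis, \emph{A Santal\'o inequality for the $L^p$-polar body}, arXiv:2401.10836.

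\bibitem{MP} M. Meyer, A. Pajor, \emph{On the Blaschke--Santal\'o inequality}, Arch. Math. 55 (1990), 82--93.

\bibitem{PP} G. Paouris, P. Pivovarov, \emph{Randomized isoperimetric inequalities}, in: Convexity and concentration, IMA Vol. Math. Appl. 161, Springer, 2017; arXiv:1607.00519.

\bibitem{SR} J. Saint-Raymond, \emph{Sur le volume des corps convexes sym\'etriques}, S\'eminaire d'Initiation \`a l'Analyse 1980/81, Exp. 11, Univ. Paris VI, 1981.

\end{thebibliography}

\end{document}
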